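\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\eps}{\epsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Qinv}{\mathsf{Q}^{-1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\title{A Short Proof of the Second-Order Converse for the Multiple-Access Channel via Hypercontractive Wringing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
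\maketitle

\begin{abstract}
A short proof is given of Kosut's theorem that, at any fixed average error probability, the rates achievable at blocklength $n$ on a two-user multiple-access channel exceed the capacity region by at most $O(1/\sqrt n)$. The proof reweights the messages by the vectors that attain an operator norm of the matrix of correct-decoding probabilities. The reweighted messages satisfy a hypercontractive inequality and have nearly full entropy. This one step replaces both expurgation and wringing. The resulting bound holds for arbitrary alphabets, under weaker regularity conditions and with a coefficient at least as good as the original. The conditions are verified in a few lines for all channels with finite inputs and for the Gaussian channel, where the bound on the gap is explicit and independent of the powers. Kosut's refinement for discrete memoryless channels is also recovered.
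\end{abstract}

\section{Introduction}

The capacity region $\calC$ of the multiple-access channel (MAC) was determined in \cite{Ahlswede71,Liao} for finite alphabets and in \cite{Wyner,Cover} for Gaussian noise. This paper concerns how far beyond $\calC$ one can go with blocklength $n$ and a fixed average error probability $\eps\in(0,1)$. Write $\calR(n,\eps)$ for the set of rate pairs that are achievable in this sense.

Dueck \cite{Dueck} proved the strong converse for the discrete memoryless MAC. A second proof by Ahlswede \cite{Ahlswede82} bounds the excess rate by $O(\log n/\sqrt n)$, and Fong and Tan \cite{FongTan} adapted it to the Gaussian MAC. Kosut \cite{Kosut} removed the logarithm, showing that
\begin{equation}\label{eq:main}
\calR(n,\eps)\subseteq\calC+O(1/\sqrt n)
\end{equation}
under two regularity conditions, which he verified for discrete memoryless and Gaussian channels. This matches the order of the inner bounds in \cite{TanKosut,Scarlett,MolavianJazi}.

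More is now known for particular channels. Tan \cite{TanCorner,TanFace} found the second-order region of the Gaussian MAC at the corner points and, for $\eps<1/2$, inside the sum-rate face. Han and Yagi \cite{HanYagi} used his subspace decomposition to give an elementary first-order strong converse for that channel. Yavas and Tan \cite{YavasTan} found the exact second-order weighted sum-rate for discrete channels satisfying positivity, uniqueness and nondegeneracy conditions, and for generalized adder channels. These second-order results are sharper than \eqref{eq:main} where they apply, but they require a detailed analysis of the codebooks. To our knowledge, \cite{Kosut} remains the only proof of \eqref{eq:main} that covers every discrete memoryless MAC, or general alphabets.

The proofs in \cite{Dueck,Ahlswede82,FongTan,Kosut} first discard the badly decoded message pairs. This makes the two inputs dependent, so the code is then restricted further, or \emph{wrung}, until they are nearly independent. Kosut measures what dependence remains by a new quantity, the wringing dependence, which controls probabilities of rectangles. Much of his proof goes into converting this control into bounds on expectations. In particular, wringing dependence $\delta$ only implies maximal correlation $O(\delta\log\delta^{-1})$, and a long truncation argument is needed to remove the logarithm for the Gaussian MAC.

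We reweight the messages instead of discarding them. Let $a_{ij}$ be the probability that the message pair $(i,j)$ is decoded correctly. Choose distributions $p,q$ to maximize
\begin{equation}\label{eq:idea}
\sum_{i,j}a_{ij}(p_iq_j)^{1/(1+\delta)},
\end{equation}
and give each pair a probability proportional to its term in this sum. The statement that $(p,q)$ is a maximizer \emph{is} a hypercontractive inequality for the reweighted messages. Such an inequality passes to each pair of channel inputs, and it bounds their maximal correlation by $\delta$, with no logarithm. Comparing with uniform $p,q$ shows that only $O(1/\delta)$ nats of entropy are lost. A standard single-user argument with $\delta$ of order $1/\sqrt n$ then finishes the proof. This also answers the question in \cite[Sec.~VII]{Kosut} of whether wringing can be done directly with hypercontractivity.

Several ingredients come from earlier work. The balance between a rate gain of order $n\delta$ and a wringing loss of order $1/\delta$ is Kosut's, as is the link between wringing and hypercontractivity \cite[Prop.~4]{Kosut}. The properties of hypercontractivity that we use are standard \cite{AhlswedeGacs,Kamath}. Changing the measure in a strong converse is the method of Tyagi and Watanabe \cite{TyagiWatanabe}, and \emph{reverse} hypercontractivity was used for other second-order converses in \cite{Liu}. The maximum of \eqref{eq:idea} is the spectral $(1+\delta)$-norm of the matrix \cite{Nikiforov}; Chao and Yu \cite{ChaoYu} relate such quantities to entropy in extremal graph theory. The hypothesis testing step follows \cite{Augustin,PPV}. What we believe to be new is the use of the maximizer of \eqref{eq:idea} for wringing. No result of \cite{Kosut} is used in the proofs.

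Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:wringing} proves the wringing lemma, and Sec.~\ref{sec:fbl} derives a finite blocklength bound from it. Sec.~\ref{sec:asymptotic} gives the second-order bounds and compares them with those of \cite{Kosut}. Sec.~\ref{sec:examples} treats finite-input and Gaussian channels, and Sec.~\ref{sec:conclusion} concludes. The appendix proves the refinement for discrete memoryless channels, which is not needed for \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, $[n]=\{1,\dots,n\}$, $|x|^+=\max\{x,0\}$, and $\|X\|_r=(\bbE|X|^r)^{1/r}$. For $P\ll Q$, the mean and variance of $\log\frac{dP}{dQ}$ under $P$ are $D(P\|Q)$ and $V(P\|Q)$. Conditional versions are averages over the conditioning variables. For example,
\[
V(W\|P_{Z|YU}|P_{UXY})=\sum_{u,x,y}P_{UXY}(u,x,y)\,V(W_{xy}\|P_{Z|Y=y,U=u}).
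\]
The standard Gaussian tail function is $\mathsf Q$.

\subsection{Problem Setup}

A MAC assigns a distribution $W_{xy}$ on $\calZ$ to each $(x,y)\in\calX\times\calY$, and it acts independently on each of $n$ letters. The alphabets are arbitrary. An $(n,M_1,M_2,\eps)$ code has two encoders and a decoder, all possibly stochastic. With independent uniform messages in $[M_1]$ and $[M_2]$, the message pair must be decoded correctly with probability at least $1-\eps$. For given cost functions $b_1,b_2$ and budgets $B_1,B_2$, the inputs must satisfy $\sum_tb_1(X_t)\le nB_1$ and $\sum_tb_2(Y_t)\le nB_2$ almost surely.

As in \cite{Kosut}, we work with weighted sum-rates. After scaling the weights and possibly exchanging the users, it is enough to consider, for $\alpha\in[0,1]$,
\[
R^\star_\alpha(n,\eps)=\sup\Big\{\tfrac1n(\log M_1+\alpha\log M_2):\text{an }(n,M_1,M_2,\eps)\text{ code exists}\Big\}.
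\]
For a distribution $P_{UXY}$, with $Z$ the channel output, let
\[
F_\alpha(P_{UXY})=\alpha I(X,Y;Z|U)+(1-\alpha)I(X;Z|Y,U).
\]
The maximum of $R_1+\alpha R_2$ over the closed convex region $\calC$ is
\begin{equation}\label{eq:capacity}
C_\alpha=\sup\big\{F_\alpha(P_{UXY}):X\perp Y\,|\,U,\ \bbE[b_1(X)]\le B_1,\ \bbE[b_2(Y)]\le B_2\big\},
\end{equation}
which we assume is finite. We call $P_{UXY}$ \emph{admissible} if it is finitely supported and meets the two cost constraints in \eqref{eq:capacity}. Its inputs may be dependent.

\section{Hypercontractive Wringing}\label{sec:wringing}

\subsection{Motivation and Definition}

We want a distribution on message pairs that favors well-decoded pairs, has nearly full entropy, and is nearly a product. The parameter in \eqref{eq:idea} trades the last two goals against each other. As $\delta\to\infty$, the weights become proportional to $a_{ij}$. This is conditioning on correct decoding, which keeps the entropy but not the independence. At $\delta=0$, the maximum is attained at a single best pair, which keeps the independence but no entropy. In between, we get the following form of approximate independence. All random variables in this section take finitely many values.

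\begin{definition}
For $\delta>0$, the pair $(X,Y)$ is \emph{$\delta$-hypercontractive} if, for all functions $f,g\ge0$,
\begin{equation}\label{eq:hyper}
\bbE[f(X)g(Y)]\le\|f(X)\|_{1+\delta}\,\|g(Y)\|_{1+\delta}.
\end{equation}
\end{definition}

\subsection{Properties}

\begin{lemma}\label{lem:props}
If $(X,Y)$ is $\delta$-hypercontractive, then:
\begin{enumerate}
\item so is $(u(X),v(Y))$, for any functions $u,v$;
\item $P_{XY}(A\times B)^{1+\delta}\le P_X(A)P_Y(B)$ for all sets $A,B$;
\item $|\cov(u(X),v(Y))|\le\delta\sqrt{\var(u(X))\var(v(Y))}$ for all real functions $u,v$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (1), apply \eqref{eq:hyper} to $f\circ u$ and $g\circ v$. For (2), apply it to indicators. For (3), we may assume that $u(X)$ and $v(Y)$ have mean $0$ and variance $1$. Take $f=1+tu$ and $g=1\pm tv$ with $t$ small. Each norm in \eqref{eq:hyper} equals $1+\delta t^2/2+O(t^3)$, so $1\pm t^2\,\bbE[u(X)v(Y)]\le1+\delta t^2+O(t^3)$. Let $t\to0$.
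\end{IEEEproof}

\subsection{The Wringing Lemma}

\begin{lemma}\label{lem:wringing}
Let $(a_{ij})$ be an $M_1\times M_2$ matrix with entries in $[0,1]$ whose average is at least $s>0$, and let $\delta>0$. There is a $\delta$-hypercontractive pair $(J_1,J_2)$ on $[M_1]\times[M_2]$ such that $a=a_{J_1J_2}$ is almost surely positive, and
\begin{align}
\log(M_1M_2)-H(J_1,J_2)+\bbE\Big[\log\frac1a\Big]&\le\Big(1+\frac1\delta\Big)\log\frac1s,\label{eq:entropy}\\
\bbE\Big[\frac1a\Big]&\le\frac1s.\label{eq:inverse}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $r=1+\delta$ and $M=M_1M_2$. By compactness, there are distributions $p$ on $[M_1]$ and $q$ on $[M_2]$ that maximize $\sum_{i,j}a_{ij}(p_iq_j)^{1/r}$. Call the maximum $\Lambda$. The uniform distributions show that
\begin{equation}\label{eq:Lambda}
\Lambda\ge sM^{\delta/r}.
\end{equation}
Define
\begin{equation}\label{eq:tilt}
\bbP(J_1=i,J_2=j)=\frac{a_{ij}(p_iq_j)^{1/r}}{\Lambda}.
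\end{equation}
For $f,g\ge0$, maximality and homogeneity give
\begin{equation}\label{eq:maximality}
\bbE[f(J_1)g(J_2)]=\frac1\Lambda\sum_{i,j}a_{ij}\big(p_if(i)^r\,q_jg(j)^r\big)^{1/r}
\le\Big(\sum_ip_if(i)^r\Big)^{1/r}\Big(\sum_jq_jg(j)^r\Big)^{1/r}.
\end{equation}
Take $g=1$ and $f(i)=1+t\,1(i=i_0)$ for $|t|<1$. The two sides of \eqref{eq:maximality} agree at $t=0$, so their derivatives agree there as well. This says that $\bbP(J_1=i_0)=p_{i_0}$. Thus $J_1\sim p$, and likewise $J_2\sim q$, so \eqref{eq:maximality} is exactly \eqref{eq:hyper}.

Next, take the logarithm of \eqref{eq:tilt} and average over $(J_1,J_2)$. Since $H(J_1)+H(J_2)\ge H(J_1,J_2)$,
\[
\log\Lambda=\bbE[\log a]+H(J_1,J_2)-\frac{H(J_1)+H(J_2)}r\le\bbE[\log a]+\frac\delta rH(J_1,J_2).
\]
With \eqref{eq:Lambda}, this gives $\log M-H(J_1,J_2)\le(1+1/\delta)(\log(1/s)+\bbE[\log a])$. As $\log a\le0$, \eqref{eq:entropy} follows. Finally, by concavity and \eqref{eq:Lambda},
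\[
\bbE[1/a]\le\frac1\Lambda\sum_{i,j}(p_iq_j)^{1/r}\le\frac{M^{\delta/r}}\Lambda\le\frac1s.
\]
\end{IEEEproof}

\section{Finite Blocklength Converse Bound}\label{sec:fbl}

The bound involves two single-letter quantities. Let $\bar C_\alpha(\delta)$ be the supremum of $F_\alpha(P_{UXY})$ over admissible distributions for which $(X,Y)$ is $\delta$-hypercontractive given each value of $U$. Let
\[
\bar V=\sup_{P_{UXY}\text{ admissible}}\max\big\{V(W\|P_{Z|U}|P_{UXY}),\,V(W\|P_{Z|YU}|P_{UXY}),\,V(W\|P_{Z|XU}|P_{UXY})\big\}.
\]

\begin{theorem}\label{thm:fbl}
For every MAC, $n\ge1$, $\eps\in(0,1)$, $\alpha\in[0,1]$ and $\delta>0$,
\begin{equation}\label{eq:fbl}
nR^\star_\alpha(n,\eps)\le n\bar C_\alpha(\delta)+\sqrt{\frac{n\bar V\eps}{1-\eps}}+\Big(1+\frac1\delta\Big)\log\frac1{1-\eps}.
\end{equation}
\end{theorem}

We use the following variant of the usual Chebyshev bound for hypothesis testing.

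\begin{lemma}\label{lem:test}
Let $P\ll Q$ with $D=D(P\|Q)$ and $V=V(P\|Q)$ finite. Let $\tau$ be a $[0,1]$-valued function with $a=\bbE_P[\tau]>0$ and $\beta=\bbE_Q[\tau]$. Then
\[
\log\frac1\beta\le D+\sqrt{V\Big(\frac1a-1\Big)}+\log\frac1a.
\]
\end{lemma}
\begin{IEEEproof}
Let $\imath=\log\frac{dP}{dQ}$. Jensen's inequality gives $\beta\ge\bbE_P[\tau e^{-\imath}]\ge a\exp\{-\bbE_P[\tau\imath]/a\}$. Since $\var_P(\tau)\le a(1-a)$, we have $\bbE_P[\tau\imath]=aD+\cov_P(\tau,\imath)\le aD+\sqrt{a(1-a)V}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:fbl}]
Consider an $(n,M_1,M_2,\eps)$ code. If the encoders are stochastic, draw one codeword for each message, independently. Some outcome meets the cost constraints and has error probability at most $\eps$, so we may assume fixed codewords $x^n(i)$ and $y^n(j)$. Let $W^{ij}$ be the output distribution for the pair $(i,j)$, and let $\tau_{ij}(z^n)$ be the probability that the decoder outputs $(i,j)$ on seeing $z^n$. The numbers $a_{ij}=\int\tau_{ij}\,dW^{ij}$ have average at least $s=1-\eps$.

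Take $(J_1,J_2)$ from Lemma~\ref{lem:wringing}, send $X^n=x^n(J_1)$ and $Y^n=y^n(J_2)$, and let $Z^n$ be the output. Let $U$ be independent and uniform on $[n]$, and set $(X,Y,Z)=(X_U,Y_U,Z_U)$. Then $P_{UXY}$ is admissible. By Lemma~\ref{lem:props}(1), each $(X_t,Y_t)$ is $\delta$-hypercontractive, so $F_\alpha(P_{UXY})\le\bar C_\alpha(\delta)$.

For $(i,j)$ in the support of $(J_1,J_2)$ and $k\in\{0,1\}$, define
\[
Q_0^j=\prod_{t=1}^nP_{Z_t},\qquad Q_1^j=\prod_{t=1}^nP_{Z_t|Y_t=y_t(j)},\qquad\beta_k(i,j)=\int\tau_{ij}\,dQ_k^j .
\]
Write $\beta_k$, $D_k$ and $V_k$ for the values of $\beta_k(i,j)$, $D(W^{ij}\|Q_k^j)$ and $V(W^{ij}\|Q_k^j)$ at $(i,j)=(J_1,J_2)$. These are finite, because $Q_k^j$ is a finite mixture that includes $W^{ij}$. Divergence and divergence variance add over products, so
\begin{equation}\label{eq:single}
\bbE[\alpha D_0+(1-\alpha)D_1]=nF_\alpha(P_{UXY})\le n\bar C_\alpha(\delta),\qquad\bbE[V_k]\le n\bar V.
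\end{equation}

Since $\sum_{i,j}\tau_{ij}\le1$ and $Q_0^j$ does not depend on $j$, we have $\sum_{i,j}\beta_0(i,j)\le1$. Similarly, $\sum_i\beta_1(i,j)\le1$ for each $j$. Let $G=\log(M_1M_2)-H(J_1,J_2)$. By Gibbs' inequality and $H(J_2)\le\log M_2$,
\[
\log(M_1M_2)-G=H(J_1,J_2)\le\bbE\Big[\log\frac1{\beta_0}\Big],\qquad
\log M_1-G\le H(J_1|J_2)\le\bbE\Big[\log\frac1{\beta_1}\Big].
\]
Adding these with weights $\alpha$ and $1-\alpha$ gives
\begin{equation}\label{eq:meta}
\log M_1+\alpha\log M_2\le G+\bbE\Big[\alpha\log\frac1{\beta_0}+(1-\alpha)\log\frac1{\beta_1}\Big].
\end{equation}
By Lemma~\ref{lem:test}, the Cauchy--Schwarz inequality and \eqref{eq:inverse},
\[
\bbE\Big[\log\frac1{\beta_k}\Big]\le\bbE[D_k]+\sqrt{\bbE[V_k]\Big(\frac1s-1\Big)}+\bbE\Big[\log\frac1a\Big].
\]
Substitute this in \eqref{eq:meta}, and apply \eqref{eq:single} and \eqref{eq:entropy}.
\end{IEEEproof}

\section{Asymptotic Results}\label{sec:asymptotic}

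We state the results and compare them with \cite{Kosut} before giving the proofs. Let
\[
K_\alpha=\limsup_{\delta\downarrow0}\frac{|\bar C_\alpha(\delta)-C_\alpha|^+}{\delta}.
\]

\begin{theorem}\label{thm:general}
If $K_\alpha$ and $\bar V$ are finite, then for every $\eps\in(0,1)$,
\begin{equation}\label{eq:general}
R^\star_\alpha(n,\eps)\le C_\alpha+\left[2\sqrt{K_\alpha\log\frac1{1-\eps}}+\sqrt{\frac{\bar V\eps}{1-\eps}}\right]\frac1{\sqrt n}+o\Big(\frac1{\sqrt n}\Big).
\end{equation}
\end{theorem}

This contains Kosut's general theorem \cite[Thm.~7]{Kosut}, in which the coefficient of $1/\sqrt n$ is
\begin{equation}\label{eq:kosut}
\min_{\lambda\in(\eps,1)}\left[2\sqrt{C'_{1,\alpha}(0)\log\frac\lambda{\lambda-\eps}}+\sqrt{\frac{V_{\max}}{1-\lambda}}\right].
\end{equation}
Here $V_{\max}$ is defined like $\bar V$ but without finite support, so $\bar V\le V_{\max}$. The function $C_{1,\alpha}(\delta)$ is the supremum \eqref{eq:capacity} with conditional independence relaxed to wringing dependence at most $\delta$ given each value of $U$, and $C_{1,\alpha}(0)=C_\alpha$. The wringing dependence is the infimum of those $\delta$ for which some distributions $Q_X,Q_Y$ satisfy $P_{XY}(A\times B)^{1+\delta}\le Q_X(A)Q_Y(B)$ for all $A,B$. Lemma~\ref{lem:props}(2) therefore gives $\bar C_\alpha(\delta)\le C_{1,\alpha}(\delta)$, and so $K_\alpha\le C'_{1,\alpha}(0)$. Finally, $\frac1{1-\eps}<\frac\lambda{\lambda-\eps}$ and $\frac\eps{1-\eps}<\frac1{1-\lambda}$ for every $\lambda\in(\eps,1)$. Thus each term in the bracket of \eqref{eq:general} is at most its counterpart in \eqref{eq:kosut}.

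In particular, if $V_{\max}<\infty$ and the derivatives $C'_{1,\alpha}(0)$ are bounded over the weights, then the coefficient in \eqref{eq:general} is bounded over the weights. This is how \eqref{eq:main} is obtained in \cite[Cor.~8]{Kosut}. The next statement makes the required uniformity explicit and has no unspecified remainder.

\begin{corollary}\label{cor:region}
Suppose that $\bar V<\infty$, and that for some $K>0$ and $\delta_0\in(0,\infty]$ we have $\bar C_\alpha(\delta)\le C_\alpha+K\delta$ for all $\delta<\delta_0$, all $\alpha\in[0,1]$, and both orderings of the users. Let $\kappa=\log\frac1{1-\eps}$. Then for all $n>\kappa/(K\delta_0^2)$,
\[
\calR(n,\eps)\subseteq\calC+[0,\eta_n]^2,\qquad
\eta_n=\left[2\sqrt{K\kappa}+\sqrt{\frac{\bar V\eps}{1-\eps}}\right]\frac1{\sqrt n}+\frac\kappa n.
\]
\end{corollary}

For finite alphabets, the variance term can be replaced by a Gaussian quantile. Let $\mathcal P_\alpha$ be the set of admissible distributions that are feasible and optimal in \eqref{eq:capacity}. For distributions $P'\ll P$ of $(U,X,Y)$ with the same $U$-marginal, define
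\begin{align*}
d(P,P')&=\alpha D(W\|P_{Z|U}|P')+(1-\alpha)D(W\|P_{Z|YU}|P'),\\
\sigma(P,P')&=\alpha\sqrt{V(W\|P_{Z|U}|P')}+(1-\alpha)\sqrt{V(W\|P_{Z|YU}|P')},
\end{align*}
and let
\[
\sigma^+=\sup_{P\in\mathcal P_\alpha}\sigma(P,P),\qquad
\sigma^-=\inf\{\sigma(P,P'):P\in\mathcal P_\alpha,\ d(P,P')=C_\alpha\}.
\]
Put $\sigma^\lambda=\sigma^-$ for $\lambda<1/2$, and $\sigma^\lambda=\sigma^+$ for $\lambda\ge1/2$.

\begin{theorem}\label{thm:dmc}
If $\calX,\calY,\calZ$ are finite, then for all $0<\eps<\lambda<1$,
\[
R^\star_\alpha(n,\eps)\le C_\alpha+\left[2\sqrt{K_\alpha\log\frac\lambda{\lambda-\eps}}-\sigma^\lambda\,\Qinv(\lambda)\right]\frac1{\sqrt n}+o\Big(\frac1{\sqrt n}\Big).
\]
\end{theorem}

This is the bound of \cite[Thm.~9]{Kosut} for fixed weights, with $K_\alpha$ in place of $C'_{1,\alpha}(0)$. Our restriction to finite supports and to $P'\ll P$ can only improve the variance term. Kosut goes on to convexify over the weights, using the convexity of the optimal weighted sum-rate. For the same reason, any fixed convex combination of our bounds is again a bound. Thm.~\ref{thm:dmc} is proved in the appendix.

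\subsection{Proof of Thm.~\ref{thm:general} and Corollary~\ref{cor:region}}

Let $\kappa=\log\frac1{1-\eps}$, $K>0$ and $\delta=\sqrt{\kappa/(nK)}$. Whenever $\bar C_\alpha(\delta)\le C_\alpha+K\delta$, Thm.~\ref{thm:fbl} gives $R^\star_\alpha(n,\eps)\le C_\alpha+\eta_n$. For any $K>K_\alpha$ this applies to all large $n$, and letting $K\downarrow K_\alpha$ proves Thm.~\ref{thm:general}.

Under the hypotheses of the corollary, the bound holds for all weights at once. Hence, for $(R_1,R_2)\in\calR(n,\eps)$, the point $(|R_1-\eta_n|^+,|R_2-\eta_n|^+)$ satisfies every weighted sum-rate constraint of $\calC$. (If one coordinate is zero, use the weight $\alpha=0$ for the other.) It therefore lies in $\calC$.

\section{Example Multiple-Access Channels}\label{sec:examples}

We verify the hypotheses of Corollary~\ref{cor:region}, with $\delta_0=\infty$, for two classes of channels. Both classes are closed under exchanging the users, so this proves \eqref{eq:main} for them. We bound $\bar C_\alpha(\delta)$ directly. The corresponding estimates for wringing dependence \cite[Lemma~11, Thm.~13]{Kosut} are not needed, and we do not reprove them.

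Throughout this section, $T$ stands for any one of $U$, $(Y,U)$ and $(X,U)$, and $\imath=\log\frac{dW_{XY}}{dP_{Z|T}}(Z)$. Thus $\bar V$ is the supremum of $\bbE[\var(\imath\,|\,U,X,Y)]$ over admissible distributions and the three choices of $T$.

\subsection{Channels with Finite Inputs}

\begin{proposition}\label{prop:finite}
Let $m=|\calX||\calY|<\infty$, with any output alphabet and any costs. Then $\bar C_\alpha(\delta)\le C_\alpha+2m\delta/e$ for all $\alpha$ and $\delta$. Moreover, $\bbE|\imath|^k\le2m(k/e)^k$ for all $k\ge1$, so $\bar V\le8m/e^2$.
\end{proposition}
\begin{IEEEproof}
Replacing each $P_{XY|U=u}$ by the product of its marginals preserves the costs and yields a feasible distribution in \eqref{eq:capacity}. So for the first claim it suffices to show that $F_\alpha(\pi)\le F_\alpha(\tilde\pi)+2m\delta/e$, where $\pi$ is a $\delta$-hypercontractive distribution of $(X,Y)$, $\tilde\pi$ is the product of its marginals, and $U$ is constant. On the support of $\tilde\pi$, let
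\[
h(x,y)=\alpha D(W_{xy}\|\tilde\pi_Z)+(1-\alpha)D(W_{xy}\|\tilde\pi_{Z|Y=y}),
\]
where the output distributions are induced by $\tilde\pi$. Then $F_\alpha(\tilde\pi)=\sum\tilde\pi h$. Also $F_\alpha(\pi)\le\sum\pi h$, because the true output distribution minimizes the conditional divergence. Both reference distributions are at least $\tilde\pi(x,y)W_{xy}$, so $0\le h\le\log(1/\tilde\pi)$. Lemma~\ref{lem:props}(3), applied to indicators of points, gives $\pi-\tilde\pi\le\delta\sqrt{\tilde\pi}$. Hence
\[
F_\alpha(\pi)-F_\alpha(\tilde\pi)\le\delta\sum_{x,y}\sqrt{\tilde\pi(x,y)}\,\log\frac1{\tilde\pi(x,y)}\le\frac{2m\delta}e.
\]

By Bayes' rule, $\imath=\log\frac1{P(X,Y|T)}-\log\frac1{P(X,Y|Z,T)}$. Each of the two logarithms is nonnegative and has $k$th moment at most $m\max_{p\in[0,1]}p\log^k(1/p)=m(k/e)^k$. This proves the second claim.
\end{IEEEproof}

\subsection{Gaussian MAC}

Let $Z=X+Y+N$ with $N$ standard Gaussian, and let the costs be $x^2$ and $y^2$ with budgets $S_1$ and $S_2$. Then $C_\alpha=\frac\alpha2\log(1+S_1+S_2)+\frac{1-\alpha}2\log(1+S_1)$.

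\begin{proposition}\label{prop:gaussian}
For the Gaussian MAC, $\bar C_\alpha(\delta)\le C_\alpha+\delta/2$ for all $\alpha$ and $\delta$, and $\bar V\le1$.
\end{proposition}
\begin{IEEEproof}
For a distribution allowed in $\bar C_\alpha(\delta)$, Lemma~\ref{lem:props}(3) gives
\[
\bbE[\var(X+Y|U)]\le(1+\delta)\,\bbE[\var(X|U)+\var(Y|U)]\le(1+\delta)(S_1+S_2).
\]
The Gaussian maximum entropy bound and Jensen's inequality now give $I(X,Y;Z|U)\le\frac12\log(1+S_1+S_2)+\frac\delta2$ and $I(X;Z|Y,U)\le\frac12\log(1+S_1)$. This proves the first claim.

For the second we use, as in \cite{PolyanskiyVerdu}, the Gaussian Poincar\'e inequality \cite{Chernoff}: $\var(\psi(N))\le\bbE[\psi'(N)^2]$ for smooth $\psi$. Let $\varphi$ be the density of $N$, and let $f_T$ be the conditional density of $Z$ given $T$. The latter is a finite mixture of shifts of $\varphi$, and differentiating it gives $-(\log f_T)'(z)=\bbE[N|Z=z,T]$. For fixed $(U,X,Y)$, the derivative of $\imath=\log\varphi(N)-\log f_T(X+Y+N)$ with respect to $N$ is therefore $\bbE[N|Z,T]-N$. Thus
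\[
\bbE[\var(\imath\,|\,U,X,Y)]\le\bbE\big[(N-\bbE[N|Z,T])^2\big]\le1.
\]
\end{IEEEproof}

Consequently, for all powers, all $\alpha\in[0,1]$, all $\eps\in(0,1)$ and all $n\ge1$,
\[
R^\star_\alpha(n,\eps)\le C_\alpha+\left[\sqrt{2\log\frac1{1-\eps}}+\sqrt{\frac\eps{1-\eps}}\right]\frac1{\sqrt n}+\frac1n\log\frac1{1-\eps}.
\]

\section{Conclusion}\label{sec:conclusion}

The $O(1/\sqrt n)$ converse for the MAC follows from a single finite-dimensional maximization. Optimality of the maximizer makes the inputs nearly independent, and comparison with the uniform distribution bounds the loss in rate.

The coefficients obtained here are not optimal in general. The proof charges the largest possible gain $n(\bar C_\alpha(\delta)-C_\alpha)$ for the remaining dependence. The exact results of \cite{TanCorner,TanFace,YavasTan} instead show that the interaction between the two codewords is approximately Gaussian. It would be interesting to know whether reweighting can shorten those arguments too. Another natural direction is to treat more than two users, by replacing the matrix in \eqref{eq:idea} with an array that has one index per user.

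\appendices
\section{Proof of Thm.~\ref{thm:dmc}}

By Prop.~\ref{prop:finite}, $K_\alpha$ and $\bar V$ are finite. Fix $K>K_\alpha$ and $\mu\in(\eps,\lambda)$, and let $s=1-\eps/\mu$. Consider $(n,M_1,M_2,\eps)$ codes along a sequence of blocklengths, and write $L=\log M_1+\alpha\log M_2$. We will show that
\begin{equation}\label{eq:goal}
L\le nC_\alpha+2\sqrt{nK\log(1/s)}-\sqrt n\,\sigma^\lambda\,\Qinv(\lambda)+o(\sqrt n).
\end{equation}
The theorem follows on letting $K\downarrow K_\alpha$ and $\mu\uparrow\lambda$. In proving \eqref{eq:goal} we may assume that $L\ge nC_\alpha-O(\sqrt n)$.

Repeat the construction in the proof of Thm.~\ref{thm:fbl} with one change: apply Lemma~\ref{lem:wringing} to the matrix with entries $1(a_{ij}\ge1-\mu)$. Its average is at least $s$ by Markov's inequality. Take $\delta=\sqrt{\log(1/s)/(nK)}$. Then \eqref{eq:single} and \eqref{eq:meta} still hold, and now $a_{J_1J_2}\ge1-\mu$ almost surely. Set
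\[
\bar D=\alpha D_0+(1-\alpha)D_1,\qquad\Sigma=\alpha\sqrt{V_0}+(1-\alpha)\sqrt{V_1}.
\]
For large $n$, \eqref{eq:entropy} and \eqref{eq:single} give
\begin{equation}\label{eq:budget}
G\le\sqrt{nK\log(1/s)}+O(1),\qquad\bbE[\bar D]\le nC_\alpha+\sqrt{nK\log(1/s)},\qquad\bbE[\Sigma]\le\sqrt{n\bar V}.
\end{equation}
Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:crude}
\log\frac1{\beta_k}\le D_k+\sqrt{\frac{V_k}{1-\mu}}+\log\frac1{1-\mu}.
\end{equation}

\subsection{Normal Approximation}

Given $(J_1,J_2)=(i,j)$, the log-likelihood ratio $\log(dW^{ij}/dQ_k^j)$ is a sum of $n$ independent terms under $W^{ij}$. Let $T_k$ be the sum of their third absolute central moments. Prop.~\ref{prop:finite} gives $\bbE[T_k]=O(n)$. If $V_k>0$, the Berry--Esseen theorem \cite[Sec.~XVI.5]{Feller} says that the distribution function of the standardized sum is within $6T_k/V_k^{3/2}$ of the standard Gaussian one.

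Let $\eta=(\lambda-\mu)/2$ and $\gamma=D_k-\sqrt{V_k}\,\Qinv(\lambda)$. If $6T_k<\eta V_k^{3/2}$, the log-likelihood ratio exceeds $\gamma$ with probability at most $1-\lambda+\eta$. In that case
\[
\beta_k\ge e^{-\gamma}\big[(1-\mu)-(1-\lambda+\eta)\big]=\eta e^{-\gamma}.
\]
Otherwise $\sqrt{V_k}\le(6T_k/\eta)^{1/3}$, and we use \eqref{eq:crude}. In both cases $\log(1/\beta_k)\le\gamma+c_0(1+T_k^{1/3})$, where $c_0$ depends only on $\lambda$ and $\mu$. By \eqref{eq:meta} and \eqref{eq:budget},
\[
L\le nC_\alpha+2\sqrt{nK\log(1/s)}-\bbE[\Sigma]\,\Qinv(\lambda)+O(n^{1/3}).
\]
It remains to show that every limit point of $\bbE[\Sigma]/\sqrt n$ lies in $[\sigma^-,\sigma^+]$. We pass to subsequences freely.

\subsection{Concentration of $\bar D$}

Let $\calE$ be an event determined by $(J_1,J_2)$, with $\bbP(\calE)>0$. With the functions $\beta_k(i,j)$ held fixed, the derivation of \eqref{eq:meta} applies equally to the distribution of $(J_1,J_2)$ given $\calE$. Let $G_\calE$ be the value of $G$ for this distribution. Splitting $H(J_1,J_2)$ according to whether $\calE$ occurs shows that $\bbP(\calE)G_\calE\le G+\log2$. Multiply the conditional form of \eqref{eq:meta} by $\bbP(\calE)$, and use \eqref{eq:crude} and \eqref{eq:budget}. This gives
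\[
\bbP(\calE)\,L\le\bbE[1_\calE\bar D]+O(\sqrt n),
\]
uniformly in $\calE$. Taking $\calE=\{\bar D<nC_\alpha\}$ yields $\bbE\big[|nC_\alpha-\bar D|^+\big]=O(\sqrt n)$. Together with the bound on $\bbE[\bar D]$ in \eqref{eq:budget}, we get
\begin{equation}\label{eq:concentration}
\bbE\big|\bar D/n-C_\alpha\big|\to0.
\end{equation}

\subsection{Limits of the Variances}

Let $\calE_n$ be events determined by $(J_1,J_2)$ with $\bbP(\calE_n)\ge c>0$. We claim that, along a subsequence,
\begin{equation}\label{eq:claim}
\tfrac1n\bbE[(V_0,V_1)\,|\,\calE_n]\to\big(V(W\|P_{Z|U}|P'),\,V(W\|P_{Z|YU}|P')\big)
\end{equation}
for some $P\in\mathcal P_\alpha$ and $P'\ll P$ with $d(P,P')=C_\alpha$. If each $\calE_n$ is the whole space, we may take $P'=P$.

Let $\pi_t$ be the distribution of $(X_t,Y_t)$, and let $\pi'_t$ be its distribution given $\calE_n$. The pairs $(\pi_t,\pi'_t)$ lie in the compact set $\calK=\{(\pi,\pi'):c\pi'\le\pi\}$. Along a subsequence, their empirical distribution over $t\in[n]$ converges weakly to the distribution of some $\calK$-valued variable $U$. Let $P_{XY|U}$ and $P'_{XY|U}$ be the two components of $U$.

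The $\pi'$-averages of $D(W_{xy}\|\pi_Z)$ and $D(W_{xy}\|\pi_{Z|Y=y})$, and of the corresponding variances, are continuous on $\calK$. Indeed, the term for $(x,y)$ is continuous where $\pi(x,y)>0$. It also tends to $0$ as $\pi(x,y)\to0$, since its weight is at most $\pi(x,y)/c$ and its log-likelihood ratios are at most $\log\frac1{\pi(x,y)W_{\min}}$ in absolute value. Here $W_{\min}$ is the least positive transition probability.

This continuity gives \eqref{eq:claim}. Combined with \eqref{eq:concentration}, it also gives $d(P,P')=C_\alpha$ and $F_\alpha(P)=d(P,P)=C_\alpha$. The cost constraints pass to the limit. Since $\delta\to0$, Lemma~\ref{lem:props}(3) shows that $P_{XY|U}$ is almost surely a product. By Carath\'eodory's theorem, $U$ can be made finitely supported without changing any of these finitely many averages. Thus $P\in\mathcal P_\alpha$, and the claim is proved.

Taking $\calE_n$ to be the whole space and using Jensen's inequality gives $\limsup\bbE[\Sigma]/\sqrt n\le\sigma^+$.

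For the lower bound, note that $(V_0,V_1)/n$ is nonnegative with bounded mean, so it converges in distribution along a subsequence. Let $w$ be a point in the support of the limit, and let $B$ be an open ball centered at $w$. The events $\calE_n=\{(V_0,V_1)/n\in B\}$ eventually have probability bounded away from zero, and the conditional means in \eqref{eq:claim} lie in $B$. By the claim, the closure of $B$ contains a point $v$ with $\alpha\sqrt{v_0}+(1-\alpha)\sqrt{v_1}\ge\sigma^-$. Shrinking $B$ shows that $w$ satisfies the same inequality. As $w$ was arbitrary, Fatou's lemma gives $\liminf\bbE[\Sigma]/\sqrt n\ge\sigma^-$. This proves \eqref{eq:goal}.

\end{document}
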